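\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\sqrt{-1}}
\DeclareMathOperator{\Id}{Id}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\Large\bf
Smooth sections of holomorphic\\[2mm]
Lagrangian fibrations\\[2mm]
and fiberwise translations\\[4mm]}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $S$ be a smooth section of a holomorphic Lagrangian fibration
$\pi\colon (M,\Omega)\to B$. Bogomolov, D\'eev and Verbitsky showed
that $M$ carries a second complex structure, for which
$\Omega-\pi^*S^*\Omega$ is holomorphically symplectic and both $\pi$
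and $S$ are holomorphic. We give a short elementary proof. Near each
fiber, singular or not, the new form is the pullback of $\Omega$ under
the flow of a vertical vector field, and this flow moves $S$ to a
holomorphic section. The flows supply the holomorphic charts of the new
structure. Thus the Newlander--Nirenberg theorem, the linear algebra of
c-symplectic forms and Hitchin's lemma are not needed. We do not assume
that $\pi$ is proper.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Making a smooth section holomorphic}

A holomorphically symplectic form $\Omega$ on a manifold $M$ of complex
dimension $2n$ remembers the complex structure of $M$, so one can
change the complex structure by changing the form. Suppose that
$\pi\colon M\to B$ is a Lagrangian fibration, and that $\eta$ is a
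closed 2-form on $B$ with no $(0,2)$-part. Then
\[
\Omega_\eta:=\Omega+\pi^*\eta
\]
is holomorphically symplectic for a unique complex structure $I_\eta$,
called a {\bf degenerate twistorial deformation}. The map $\pi$ remains
holomorphic, and its fibers do not change. This construction is due to
Verbitsky \cite{V} for compact hyperk\"ahler manifolds, and to
Bogomolov, D\'eev and Verbitsky \cite[Theorem 3.3]{BDV} in general. The
main result of \cite{BDV} is the following.

\begin{theorem}[{\cite[Theorems 1.2 and 3.5]{BDV}}]\label{intro}
Every smooth section $S$ of a holomorphic Lagrangian fibration
$\pi\colon (M,\Omega)\to B$ becomes holomorphic and Lagrangian in
$(M,I_\eta,\Omega_\eta)$, for a suitable closed form $\eta$ of type
$(2,0)+(1,1)$ on $B$. The map $\pi$ is a Lagrangian fibration on
$(M,I_\eta,\Omega_\eta)$, with the original complex structures on the
base and on the fibers.
\end{theorem}

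\begin{proof} Theorem \ref{section}. \end{proof}

The shortest proof we know in the literature combines \cite{BDV} with
the later simplifications of Soldatenkov and Verbitsky. It has five
steps.
\begin{enumerate}
\item[(a)] The form $\Omega_\eta$ is c-symplectic, that is,
$\Omega_\eta^{n+1}=0$ and
$\Omega_\eta^n\wedge\overline\Omega{}_\eta^n$ vanishes nowhere
(\cite[Proposition 3.1]{BDV}, shortened in \cite[Theorem 2.3]{SV1}).
\item[(b)] The kernel of a closed c-symplectic form defines an almost
complex structure. It is involutive, and the Newlander--Nirenberg
theorem provides holomorphic charts (\cite[Section 2]{BDV},
\cite[Section 2.1]{BKV}).
\item[(c)] A computation of this kernel shows that the base and the
fibers are unchanged (\cite[Proposition 3.2]{BDV},
\cite[Theorem 2.3]{SV1}, \cite[Lemma 2.4]{SV2}).
\item[(d)] The form $S^*\Omega$ has no $(0,2)$-part
(\cite[Proposition 2.10]{BDV}).
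\item[(e)] By Hitchin's lemma \cite[Proposition 1]{Hi}, a real
submanifold of middle dimension on which $\Omega_\eta$ vanishes is a
complex submanifold.
\end{enumerate}

\subsection{Holomorphic charts obtained from a flow}

We replace these steps by one identity. A smooth $(1,0)$-form $\theta$
on an open subset of $B$ is dual, under $\Omega$, to a vertical vector
field. Its time-one flow $\Phi_\theta$ satisfies
\begin{equation}\label{key}
\Phi_\theta^*\Omega=\Omega+\pi^*d\theta .
\end{equation}
Near a point of the section there are coordinates in which
$\Omega=\sum dp_j\wedge dz_j$ and $S(z)=(z,f(z))$. Take
$\theta=-\sum f_j\,dz_j$, so that $d\theta=-S^*\Omega=:\eta$. In these
coordinates $\Phi_\theta$ is the translation $(z,p)\mapsto(z,p-f(z))$,
which moves $S$ to the zero section. Being a flow, it makes sense
outside the coordinate chart as well. Indeed, we can arrange that
$f(b)=0$ at a given point $b\in B$. Then the flow fixes $\pi^{-1}(b)$
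pointwise, so it exists near this entire fiber, however singular or
non-compact the fiber may be. Hence $(M,\Omega_\eta,\pi,S)$ is
isomorphic, near each fiber, to $(M,\Omega,\pi)$ equipped with a
holomorphic section. All assertions of Theorem \ref{intro} follow.

The proof uses only flows of vector fields, Cartan's formula, the
Poincar\'e lemma and the inverse function theorem. With the local
$\bar\partial$-lemma, it also gives the existence of $I_\eta$ for
arbitrary $\eta$ (Theorem \ref{deformation}), which is not needed for
Theorem \ref{intro}.

The ingredients are not new. Fiberwise translations, formula
\eqref{key} and the coordinates $(z,p)$ come from the classical theory
of action-angle variables (\cite{Du}, \cite[\S 44]{GS}). For $M=T^*B$,
where the translations are explicit, one recovers the familiar twisted
cotangent bundles; see Donaldson \cite{Do} and \cite[Section 3.4]{GW}.
The closest earlier works are \cite{SV1} and \cite{AR}. For proper
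$\pi$, Soldatenkov and Verbitsky \cite[Theorem 2.7]{SV1} identify
$\Omega+\pi^*d\theta$ with $\Omega$ by a Moser flow. Abasheva and Rogov
\cite[Section 3]{AR} prove \eqref{key} for proper $\pi$ and holomorphic
$\theta$, by the computation which we repeat below. They also identify
degenerate twistorial deformations with the Tate--Shafarevich twists
studied by Markman \cite{Ma}. Both papers start from the structures
$I_\eta$ given by (a)--(c), and use flows to compare them. Our
contribution is to use the flow to \emph{construct} $I_\eta$, and to
choose $\theta$ so that the same flow fixes a fiber and straightens the
section.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Complex structures via fiberwise translations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Lagrangian fibrations}

All tangent vectors in this paper are real. A $(1,0)$-form is a smooth
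$\C$-valued 1-form which is complex linear on each tangent space.

Let $(M,I)$ be a complex manifold of dimension $2n$, and $\Omega$ a
{\bf holomorphically symplectic form}, that is, a closed non-degenerate
holomorphic 2-form. The map $v\mapsto\iota_v\Omega$ is a bijection from
vector fields to $(1,0)$-forms, and
\begin{equation}\label{unique}
\iota_{Iv}\Omega=\1\,\iota_v\Omega .
\end{equation}
In particular, $\Omega$ determines $I$.

\begin{definition}
A holomorphic map $\pi\colon M\to B$ to an $n$-dimensional complex
manifold is a {\bf Lagrangian fibration} if $\ker d_x\pi$ is a
Lagrangian subspace of $T_xM$ for all $x$ in a dense subset of $M$.
\end{definition}

This holds whenever the fibers are Lagrangian subvarieties, since $\pi$
is then a submersion on a dense open set. The fibers may be singular,
non-reduced or non-compact. By continuity, $\ker d_x\pi$ is Lagrangian
at every point where $\pi$ is a submersion. For Theorem \ref{intro},
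smoothness of $B$ is no restriction (Remark \ref{singular}). We fix a
Lagrangian fibration $\pi\colon(M,I,\Omega)\to B$ from now on.

The following normal form is classical.

\begin{lemma}\label{darboux}
Suppose that $\pi$ is a submersion at $x$, and let $z=(z_1,\dots,z_n)$
be holomorphic coordinates centered at $\pi(x)$. Then there are
holomorphic coordinates $(z,p)$ centered at $x$ in which $\pi(z,p)=z$
and $\Omega=\sum dp_j\wedge dz_j$.
\end{lemma}

\begin{proof}
Complete $z$ to coordinates $(z,w)$ on a polydisc centered at $x$, and
write $\Omega=d\lambda$ there, with $\lambda$ holomorphic. The slices
$z=\mathrm{const}$ are Lagrangian, so $\lambda$ is closed on each of
them. Integration within the slices gives a holomorphic function
$g(z,w)=\int_{(z,0)}^{(z,w)}\lambda$ such that $\lambda-dg$ has no
$dw$-terms. Thus $\lambda-dg=\sum p_j\,dz_j$ and
$\Omega=\sum dp_j\wedge dz_j$. As $\Omega$ is non-degenerate, $(z,p)$
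are coordinates near $x$. Finally, replace $p$ by $p-p(x)$.
\end{proof}

\subsection{Translation by a smooth $(1,0)$-form}

\begin{definition}
Let $\theta$ be a $(1,0)$-form on an open set $U\subset B$. Denote by
$v_\theta$ the vector field on $\pi^{-1}(U)$ with
$\iota_{v_\theta}\Omega=\pi^*\theta$, and by $W_\theta$ the open set of
points whose trajectory exists for all $t\in[0,1]$. The {\bf translation
by $\theta$} is the time-one map $\Phi_\theta\colon W_\theta\to M$. It
is a diffeomorphism onto an open subset.
\end{definition}

\begin{lemma}\label{flow}
On $W_\theta$ one has $\pi\circ\Phi_\theta=\pi$ and
$\Phi_\theta^*\Omega=\Omega+\pi^*d\theta$. If $\theta$ vanishes at
$b\in U$, then $W_\theta$ contains $\pi^{-1}(b)$, and $\Phi_\theta$
fixes this fiber pointwise.
\end{lemma}

\begin{proof}
The form $\pi^*\theta$ vanishes on $\ker d\pi$, so $v_\theta$ is
$\Omega$-orthogonal to $\ker d\pi$. A Lagrangian subspace is its own
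orthogonal. Hence $d\pi(v_\theta)=0$ on a dense set, and therefore on
all of $\pi^{-1}(U)$. It follows that the flow $\varphi_t$ of
$v_\theta$ satisfies $\pi\circ\varphi_t=\pi$. By Cartan's formula,
\[
\frac{d}{dt}\varphi_t^*\Omega
=\varphi_t^*\,d\iota_{v_\theta}\Omega
=\varphi_t^*\pi^*d\theta=\pi^*d\theta .
\]
Integrating over $[0,1]$ gives the formula for $\Phi_\theta^*\Omega$.
If $\theta$ vanishes at $b$, then $v_\theta$ vanishes at every point of
$\pi^{-1}(b)$, and these points have constant trajectories.
\end{proof}

\begin{definition}
Let $\eta$ be a complex-valued 2-form on $B$. A {\bf potential of
$\eta$ at $b\in B$} is a $(1,0)$-form $\theta$ on a neighbourhood of
$b$ which vanishes at $b$ and satisfies $d\theta=\eta$.
\end{definition}

\begin{proposition}\label{charts}
Suppose that $\eta$ has a potential at each point of $B$. Then
$\Omega_\eta=\Omega+\pi^*\eta$ is holomorphically symplectic for a
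unique complex structure $I_\eta$ on $M$. Moreover:
\begin{enumerate}
\item[(i)] for each potential $\theta$, the translation $\Phi_\theta$
maps $(W_\theta,I_\eta)$ biholomorphically onto an open subset of
$(M,I)$;
\item[(ii)] $\pi\colon(M,I_\eta,\Omega_\eta)\to B$ is a Lagrangian
fibration for the original complex structure of $B$, and $I_\eta$ and
$I$ induce the same complex structure on each fiber.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{flow}, the sets $W_\theta$ cover $M$ as $\theta$ runs
over all potentials. Pull back the holomorphic charts of $(M,I)$ to
$W_\theta$ by $\Phi_\theta$. This makes $W_\theta$ a complex manifold
on which $\Omega_\eta=\Phi_\theta^*\Omega$ is holomorphically
symplectic. Such a form determines its complex structure, by
\eqref{unique}. Hence these structures agree on the overlaps. This
proves existence, uniqueness and (i).

By (i), the map $\pi=\pi\circ\Phi_\theta$ is $I_\eta$-holomorphic on
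each $W_\theta$. It is Lagrangian because $\Omega_\eta=\Omega$ on
$\ker d\pi$. If $\theta$ is a potential at $b$, the biholomorphism
$\Phi_\theta$ restricts to the identity of $\pi^{-1}(b)$, so the two
complex structures on this fiber coincide.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Degenerate twistorial deformations and sections}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to find potentials. For a general form they come from the
$\bar\partial$-lemma. For the form associated with a section, they are
given by the section itself.

\begin{theorem}\label{deformation}
The conclusions of Proposition \ref{charts} hold for every closed form
$\eta$ of type $(2,0)+(1,1)$ on $B$, and hence for all its multiples
$t\eta$, $t\in\C$.
\end{theorem}

\begin{proof}
Near $b\in B$ write $\eta=d\beta$. Then
$\bar\partial\beta^{0,1}=\eta^{0,2}=0$. By the Dolbeault--Grothendieck
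lemma, a smooth $\bar\partial$-closed $(0,1)$-form is locally
$\bar\partial$-exact, so $\beta^{0,1}=\bar\partial h$ near $b$. Thus
$\beta-dh=\sum a_j\,dz_j$ for some smooth functions $a_j$, and
$\sum(a_j-a_j(b))\,dz_j$ is a potential at $b$.
\end{proof}

\begin{theorem}\label{section}
Let $S\colon B\to M$ be a smooth section of $\pi$, and put
$\eta:=-S^*\Omega$. Then $\eta$ is closed and of type $(2,0)+(1,1)$,
the conclusions of Proposition \ref{charts} hold for $\eta$, and $S$ is
a holomorphic Lagrangian section of
$\pi\colon(M,I_\eta,\Omega_\eta)\to B$.
\end{theorem}

\begin{proof}
Fix $b\in B$. Since $d\pi\circ dS=\Id$, the map $\pi$ is a submersion
at $S(b)$. Lemma \ref{darboux} gives a chart $U\times D$ centered at
$S(b)$, with coordinates $(z,p)$, where $D$ is a ball centered at
$0\in\C^n$. After shrinking $U$, we have $S(z)=(z,f(z))$ for a smooth
map $f\colon U\to D$ with $f(b)=0$. Put
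\[
\theta:=-\sum f_j\,dz_j,\qquad\text{so that}\qquad
d\theta=-\sum df_j\wedge dz_j=-S^*\Omega=\eta .
\]
This formula shows that $\eta$ is closed, has no $(0,2)$-part, and has
the potential $\theta$ at $b$. As $b$ is arbitrary, Proposition
\ref{charts} applies.

For $z\in U$, the path $t\mapsto(z,(1-t)f(z))$, $t\in[0,1]$, stays in
the chart. The contraction of its velocity with
$\Omega=\sum dp_j\wedge dz_j$ is $\pi^*\theta$, so it is a trajectory
of $v_\theta$. Therefore $S(U)\subset W_\theta$ and
\[
\Phi_\theta(S(z))=(z,0).
\]
The right-hand side is a holomorphic map $U\to(M,I)$. By Proposition
\ref{charts}\,(i), $S$ is $I_\eta$-holomorphic on $U$. Finally,
$S^*\Omega_\eta=S^*\Omega+\eta=0$, so $S$ is Lagrangian.
\end{proof}

This completes the proof of Theorem \ref{intro}. The two remarks below
are not used in it.

\begin{remark}
As stated in \cite[Section 1.2]{BDV}, only one degenerate twistorial
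deformation makes $S$ holomorphic. Indeed, if $S$ is
$I_{\eta'}$-holomorphic, then $\eta'-\eta=S^*\Omega_{\eta'}$ has type
$(2,0)$. Hence $\Omega_\eta=\Omega_{\eta'}-\pi^*(\eta'-\eta)$ satisfies
\eqref{unique} for both $I_{\eta'}$ and $I_\eta$, which forces
$I_{\eta'}=I_\eta$.
\end{remark}

\begin{remark}\label{singular}
A fibration over a singular base has no smooth section. To see this,
let $B$ be a reduced complex space of pure dimension $n$, embedded
locally in $\C^N$, and let $S$ be a section which extends locally to a
smooth map on an open subset of $\C^N$. Then $r=S\circ\pi$ is smooth
and $r\circ r=r$, so $d_{S(b)}r$ is a projector. Its real rank equals
its trace, and is therefore locally constant in $b$. This rank is $2n$
at the smooth points of $B$, hence for all $b$. Now $dr$ factors
through the differential of $\pi$, viewed as a map to $\C^N$, whose
complex rank never exceeds $n$. So $\pi$ has constant rank $n$ near
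$S(b)$, and maps some neighbourhood $W$ of $S(b)$ onto a locally closed
complex submanifold of $\C^N$. Since
$b\in S^{-1}(W)\subset\pi(W)\subset B$ and $S^{-1}(W)$ is open in $B$,
the space $B$ is smooth at $b$.

When no section is given, \cite[Theorem 2.3]{SV1} extends Theorem
\ref{deformation} to proper fibrations over a normal base. We do not
reprove that extension.
\end{remark}

{\small
\begin{thebibliography}{BDV}

\bibitem[AR]{AR}
A. Abasheva, V. Rogov,
{\em Shafarevich--Tate groups of holomorphic Lagrangian fibrations},
arXiv:2112.10921.

\bibitem[BDV]{BDV}
F. Bogomolov, R. D\'eev, M. Verbitsky,
{\em Sections of Lagrangian fibrations on holomorphically symplectic
manifolds and degenerate twistorial deformations},
arXiv:2011.00469 (numbering as in version 1.0).

\bibitem[BKV]{BKV}
F. Bogomolov, L. Kamenova, M. Verbitsky,
{\em Sections of Lagrangian fibrations on holomorphic symplectic
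manifolds}, arXiv:2407.07877.

\bibitem[Do]{Do}
S. K. Donaldson,
{\em Holomorphic discs and the complex Monge--Amp\`ere equation},
J. Symplectic Geom. 1 (2002), 171--196.

\bibitem[Du]{Du}
J. J. Duistermaat,
{\em On global action-angle coordinates},
Comm. Pure Appl. Math. 33 (1980), 687--706.

\bibitem[GS]{GS}
V. Guillemin, S. Sternberg,
{\em Symplectic techniques in physics},
Cambridge University Press, 1984.

\bibitem[GW]{GW}
D. Gaiotto, E. Witten,
{\em Probing quantization via branes}, arXiv:2107.12251.

\bibitem[Hi]{Hi}
N. J. Hitchin,
{\em The moduli space of complex Lagrangian submanifolds},
Asian J. Math. 3 (1999), 77--91.

\bibitem[Ma]{Ma}
E. Markman,
{\em Lagrangian fibrations of holomorphic-symplectic varieties of
$K3^{[n]}$-type}, in: Algebraic and Complex Geometry,
Springer Proc. Math. Stat. 71 (2014), 241--283.

\bibitem[SV1]{SV1}
A. Soldatenkov, M. Verbitsky,
{\em The Moser isotopy for holomorphic symplectic and C-symplectic
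structures}, Ann. Inst. Fourier, doi:10.5802/aif.3684;
arXiv:2109.00935.

\bibitem[SV2]{SV2}
A. Soldatenkov, M. Verbitsky,
{\em Hermitian-symplectic and K\"ahler structures on degenerate twistor
deformations}, arXiv:2407.07867.

\bibitem[V]{V}
M. Verbitsky,
{\em Degenerate twistor spaces for hyperk\"ahler manifolds},
arXiv:1311.5073.

\end{thebibliography}
}

\end{document}
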